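\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{The Sum Capacity of the Quaternary Adder Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the noiseless adder channel in which each of $n$ users sends a symbol from $\{0,1,\dots,r\}$ and the receiver observes the integer sum. Its sum capacity is the largest entropy of a sum of $n$ independent random variables on this alphabet. Kova\v{c}evi\'c conjectured a formula for this maximum. The formula is known for $r=1$ and $r=2$, but the method behind these cases breaks down at $r=3$. We prove the conjecture for $r=3$ and every $n$: the maximum is $\ln(e^{H_n}+2e^{H_{n-1}})$ nats, where $H_N$ is the entropy of the symmetric binomial distribution with $N$ trials. For $n\ge3$ we also show that the optimal inputs are unique up to the order of the users. All users but one send only the two extreme symbols.
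\end{abstract}

\section{Introduction}
\label{sec:intro}

When several transmitters share a medium, the receiver observes a superposition of their signals. The adder channel models this effect alone: there is no noise, and the output is the sum of the inputs. Since the users cannot coordinate, the largest total rate is the largest entropy that a sum of independent inputs can have.

With binary inputs, every user should send a fair bit. Larger alphabets create a conflict. The output spreads most widely when every user sends only the extreme symbols $0$ and $r$, but then it is always a multiple of $r$. Interior symbols reach the other residues, at the price of a smaller variance. Kova\v{c}evi\'c \cite{kov21} conjectured that the best compromise leaves the residues to a single user, while all other users send $0$ or $r$ with equal probabilities.

The known cases of this conjecture are proved one residue class at a time, by showing that the output entropy within each class is at most a binomial entropy. From $r=3$ on, that inequality is false. A proof must show that a gain in one class is always paid for elsewhere.

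In this paper, we give such a proof for $r=3$ and any number of users. First, a variance bound shows that inputs which match or beat the conjectured value contain one user whose residue is roughly uniform. Next, we write the output in each class as a mixture of Bernoulli sums, and bound its entropy by a gain due to mixing minus a loss due to unfair coins. The roughly uniform user makes the loss exceed the gain on average over the classes. We do not settle the conjecture for $r\ge4$.

Section \ref{sec:related} discusses earlier work, and Section \ref{sec:model} sets up the model. The sum capacity is determined in Section \ref{sec:capacity}, and Section \ref{sec:conclusion} concludes the paper. Three lemmas are proved in the appendices.

\section{Related Works}
\label{sec:related}

Shepp and Olkin \cite{shepp} and Mateev \cite{mateev} showed that a sum of independent Bernoulli variables has the largest entropy when all of them are fair. This gives the sum capacity of the binary adder channel studied by Chang and Weldon \cite{chang}. Yu \cite{yu08} extended the result to ultra-log-concave distributions.

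For independent symmetric variables on an interval, Ordentlich \cite{ordentlich} showed that the differential entropy of the sum is largest when one variable is uniform and the others are uniform on the two endpoints; a shorter proof is in \cite{yu08b}. The same is conjectured without symmetry.

Kova\v{c}evi\'c \cite{kov21} posed the discrete problem. He found the candidate optimal inputs and used the decomposition into residue classes, both of which we take from him. He proved the conjecture for $n=2$ and in some further special cases. In \cite{kov26} he proved it for $r=2$ and all $n$, by using the Hermite--Biehler theorem to show that the law of the output in each class is ultra-log-concave. He also showed that this property fails for $r=n=3$, and left all alphabets with $r\ge3$ open.

We use several known tools. Bounding an entropy through a log-concave reference distribution and the convex order is a technique of Yu \cite{yu09}, and the convex order comparison we need is due to Hoeffding \cite{hoeffding}. Appendix \ref{app:mixture} contains a quantitative form of the concavity of the binomial entropy proved in \cite{shepp}. Appendix \ref{app:budget} uses the standard discrete Gaussian bound, and expands increments of the binomial entropy in moments as in \cite{sharma}.

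\section{System Description}
\label{sec:model}

In each time slot, user $i\in\{1,\dots,n\}$ sends a symbol $X_i\in\{0,\dots,r\}$, and the receiver observes $S=X_1+\dots+X_n$. The messages are independent and there is no feedback. All logarithms are natural.

\begin{definition}[Sum Capacity]
The sum capacity is the supremum of $R_1+\dots+R_n$ over all rate vectors that can be achieved with vanishing average error probability.
\end{definition}

By the coding theorem for multiple access channels \cite[Ch.~15]{cover}, the sum capacity equals the maximum of $H(S)$ over independent $X_1,\dots,X_n$. Let $H_N$ be the entropy of $\Bin(N,1/2)$, with $H_0=0$. The conjecture of \cite{kov21} can be written as follows.

\begin{conjecture}
\label{conj}
For all $n,r\ge1$,
\[
\max H(S)=\ln\big(e^{H_n}+(r-1)e^{H_{n-1}}\big).
\]
\end{conjecture}

From now on $r=3$, the inputs are independent, and we use the notation below.
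\begin{itemize}
\item $C_n=\ln(e^{H_n}+2e^{H_{n-1}})$: the conjectured value.
\item $\Theta=S\bmod3$ and $K=\lfloor S/3\rfloor$.
\item $N_0=n$ and $N_1=N_2=n-1$. Given $\Theta=c$, the variable $K$ takes values in $\{0,\dots,N_c\}$.
\item $w_c=e^{H_{N_c}-C_n}$: a distribution on $\{0,1,2\}$.
\item $\xi_i=X_i\bmod3$ and $\epsilon_i=P(\xi_i\ne0)$.
\item $a_i=\E\,\omega^{\xi_i}$, where $\omega$ is a primitive cube root of unity. Thus $\re a_i=1-\frac32\epsilon_i$.
\item $m_i=\E[\frac23X_i-1\mid\xi_i=0]$: the bias of user $i$ between the symbols $0$ and $3$. We set $m_i=0$ if $\epsilon_i=1$.
\item $Y_i=\E[\frac23X_i-1\mid\xi_i]$, which equals $m_i,-\frac13,\frac13$ for $\xi_i=0,1,2$, and $d_i=\E Y_i$.
\end{itemize}

Since $H(S)=H(\Theta)+H(K\mid\Theta)$, we have
\begin{equation}
\begin{aligned}
H(S)={}&C_n-D(P_\Theta\|w)\\
&+\sum_{c=0}^2P(\Theta=c)\big[H(K\mid\Theta=c)-H_{N_c}\big].
\end{aligned}
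\label{eq:chain}
\end{equation}
A term of the last sum can be positive. Let $n=3$, let $X_1$ be uniform on $\{0,1,3\}$, and let $X_2,X_3$ be uniform on $\{0,2\}$. Each of the outputs $1,4,7$ has probability $1/12$, so $H(K\mid\Theta=1)=\ln3>H_2$.

\section{Sum Capacity}
\label{sec:capacity}

This section is devoted to the following theorem.

\begin{theorem}
\label{thm:main}
Let $X_1,\dots,X_n$ be independent random variables on $\{0,1,2,3\}$. Then
\[
H(X_1+\dots+X_n)\le\ln\big(e^{H_n}+2e^{H_{n-1}}\big).
\]
Equality holds if one variable has the distribution $(\frac{w_0}2,w_1,w_2,\frac{w_0}2)$ and all others are uniform on $\{0,3\}$. For $n\ge3$ there is no other case of equality. In particular, Conjecture \ref{conj} holds for $r=3$, and the sum capacity of the $n$-user quaternary adder channel is $C_n$.
\end{theorem}

For $n=1$ the bound is $\ln4$. For $n=2$ it is contained in \cite[Theorem 2.1]{kov21}, which proves Conjecture \ref{conj} for $n=2$ and every $r$. We therefore assume $n\ge3$.

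We begin with an entropy bound for mixtures of Bernoulli sums. The variable $s$ below describes the mean of a component, and $v$ describes how unfair its coins are.

\begin{lemma}
\label{lem:mixture}
Let $N\ge2$, and let $(u_1,\dots,u_N)$ be a random vector in $[-1,1]^N$. Given this vector, let $J$ be a sum of independent Bernoulli variables with parameters $(1+u_j)/2$. Put $s=\sum_ju_j$ and $v=\sum_ju_j^2$, and let $z$ be a real number. Then
\begin{equation}
H(J)\le H_N+A\,\E(s-z)^2-\frac{\E v}{2(N+1)}
\label{eq:mixture}
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(i)] $N=2,3,4,5,6$ and, respectively,
\[
A=0.1700,\ 0.1333,\ 0.1104,\ 0.0944,\ 0.0826.
\]
\item[(ii)] $|z|\le\rho_0N$ and $|s|\le\rho N$ almost surely, where $\rho_0,\rho<1$, and
\[
A=\frac1{2N}\left(\frac{2}{3(1-\rho_0^2)}+\frac1{3(1-\rho^2)}\right).
\]
\end{enumerate}
\end{lemma}
\noindent
Lemma \ref{lem:mixture} is proved in Appendix \ref{app:mixture}.

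The next two lemmas restrict the inputs that can reach the value $C_n$. The constants in all remaining statements depend on $n$ as shown in Table \ref{tab:constants}.

\begin{table}[t]
\centering
\caption{Constants used in the converse.}
\label{tab:constants}
\begin{tabular}{c|cccccc}
$n$ & $\beta$ & $\gamma$ & $\bar a$ & $\bar U$ & $\lambda$ & $\Lambda$\\ \hline
$3,4$ & 7.5 & 0.18 & 0.24 & 0.24 & 1.36 & 2.02\\
$5,6$ & 12.8 & 0.30 & 0.20 & 0.35 & 1.36 & 1.91\\
$\ge7$ & 18.7 & 0.30 & 0.16 & 0.34 & 1.67 & 2.21
\end{tabular}
\end{table}

\begin{lemma}
\label{lem:budget}
If $H(S)\ge C_n$, then
\begin{equation}
\frac32\sum_i\epsilon_i+\frac{27}{16}\sum_id_i^2+\beta\prod_i|a_i|^2\le1+\gamma.
\label{eq:budget}
\end{equation}
\end{lemma}
\noindent
Lemma \ref{lem:budget} is proved in Appendix \ref{app:budget}. The first two terms of \eqref{eq:budget} measure lost variance, and the third measures the distance of $\Theta$ from the uniform distribution.

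\begin{lemma}
\label{lem:structure}
Suppose that \eqref{eq:budget} holds. Number the users so that $\epsilon_1=\max_i\epsilon_i$, and put
\[
\epsilon=\sum_{i\ge2}\epsilon_i,\qquad U=\tfrac32\epsilon.
\]
Then $|a_1|\le\bar a$, $U\le\bar U$, and $U\le1-\epsilon_1$. If $n\ge7$, then also $\sum_id_i^2\le0.186$.
\end{lemma}
\noindent
Lemma \ref{lem:structure} is proved in Appendix \ref{app:structure}.

We now prove Theorem \ref{thm:main}, starting with the upper bound.

\subsection{Converse}

Assume that $H(S)\ge C_n$, and number the users as in Lemma \ref{lem:structure}. We will show that the inputs are the ones described in the theorem. Lemma \ref{lem:reduction} bounds $H(S)-C_n$ by a gain minus a loss, and Lemma \ref{lem:comparison} shows that the loss dominates.

Condition on the residues $\xi=(\xi_1,\dots,\xi_n)$, and let $j$ of them be nonzero. Then
\[
K=\sum_{i:\,\xi_i=0}\frac{X_i}3+\Big\lfloor\frac13\sum_i\xi_i\Big\rfloor.
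\]
The first sum consists of $n-j$ independent Bernoulli variables with parameters $(1+m_i)/2$. The second term is an integer between $0$ and $\lfloor2j/3\rfloor$, so it is at most $j-\ind\{\Theta\ne0\}$. We regard it as a sum of $j-\ind\{\Theta\ne0\}$ constant Bernoulli variables. Thus, given $\xi$, the variable $K$ is a sum of $N_\Theta$ independent Bernoulli variables. The quantities of Lemma \ref{lem:mixture} are
\begin{align}
s&=2\,\E[K\mid\xi]-N_\Theta=\sum_iY_i-y(\Theta),\label{eq:s}\\
v&=\sum_{i:\,\xi_i=0}m_i^2+j-\ind\{\Theta\ne0\},\label{eq:v}
\end{align}
where $y(0)=0$, $y(1)=-\frac13$ and $y(2)=\frac13$.

We view $\Theta$, $Y_i$, $s$ and $v$ as fixed functions of $\xi$. Let $Q$ be the product law of $\xi$ in which $\xi_1$ is uniform and the other residues keep their distributions. Symbols without the subscript $Q$ refer to the true law. Define
\[
z(c)=\E_Q[s\mid\Theta=c],\qquad W=\sum_{i\ge2}Y_i,\qquad \zeta=\sum_{i\ge2}\xi_i\bmod3.
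\]
Under $Q$, the residue $\Theta$ is uniform and independent of $(\xi_2,\dots,\xi_n)$, and $\xi_1\equiv\Theta-\zeta$. Hence
\begin{equation}
z(c)=\E_Q[Y_1\mid\Theta=c]-y(c)+\E W.
\label{eq:z}
\end{equation}
Note also that $P(\zeta\ne0)\le\epsilon$.

\begin{lemma}
\label{lem:reduction}
We have
\begin{equation}
H(S)\le C_n-D(P_\Theta\|w)+\frac{\lambda\,\E(s-z(\Theta))^2-\E v}{2(n+1)}.
\label{eq:reduction}
\end{equation}
\end{lemma}

\begin{proof}
For each class $c$ of positive probability, we apply Lemma \ref{lem:mixture} to the law of $K$ given $\Theta=c$, with $N=N_c$ and $z=z(c)$, and substitute in \eqref{eq:chain}. Since $v\ge0$ and $N_c\le n$, it is enough to verify that $2(n+1)A\le\lambda$ in each class.

For $n\le6$ we use case (i). The larger constant belongs to $N=n-1$. For $n=3,4,5,6$ the product $2(n+1)A$ is at most $1.36$, $1.34$, $1.33$, $1.33$, respectively.

Let $n\ge7$, so that $\epsilon\le0.227$ and $\sum_id_i^2\le0.186$. For $i\ge2$ we have $(1-\epsilon_i)|m_i|\le|d_i|+\epsilon_i/3$. Using $x-b\le x^2/(4b)$ for $b>0$, we get
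\[
|m_i|-\frac13\le\frac{|d_i|-(1-2\epsilon_i)/3}{1-\epsilon_i}
\le\frac{d_i^2}{4(0.182)(0.773)}\le1.8\,d_i^2.
\]
Thus $|Y_i|\le\frac13+1.8\,d_i^2$ for $i\ge2$, and \eqref{eq:s} gives
\[
|s|\le\frac43+\frac{n-1}3+1.8(0.186)\le0.62\,(n-1).
\]
So $\rho=0.62$ is admissible in every class. By the Cauchy--Schwarz inequality, $|\E W|\le\sqrt{0.186(n-1)}$.

If $\Theta=c\ne0$, then $|Y_1-y(c)|\le\frac43\ind\{\zeta\ne0\}$. By \eqref{eq:z},
\[
\frac{|z(c)|}{n-1}\le\frac{0.303}6+\sqrt{\frac{0.186}6}\le0.23.
\]
Case (ii) with $\rho_0=0.23$ gives $2(n+1)A\le1.246\cdot\frac86<1.67$. For $c=0$,
\[
\frac{|z(0)|}{n}\le\frac{1+\sqrt{0.186(n-1)}}n\le0.3,
\]
and case (ii) gives $2(n+1)A\le1.275\cdot\frac87<1.67$.
\end{proof}

\begin{lemma}
\label{lem:comparison}
We have $\lambda\,\E(s-z(\Theta))^2-\E v\le-0.02\,\epsilon$.
\end{lemma}

\begin{proof}
By Fourier inversion, $P(\xi_1=c)\le(1+2|a_1|)/3$ for every $c$. So the law of $\xi$ is at most $(1+2\bar a)Q$. Since $\lambda(1+2\bar a)\le\Lambda$ in each row of Table \ref{tab:constants},
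\[
\lambda\,\E(s-z(\Theta))^2\le\Lambda\,\E_Q\Var_Q(Y_1+W\mid\Theta).
\]
Under $Q$, the variable $W$ is independent of $Y_1$, and it is also independent of $\Theta$. The law of total variance shows that the expectation on the right equals
\[
\Var_QY_1+\Var W-\Var_Q\big(\E_Q[Y_1\mid\Theta]\big).
\]
Put $\alpha=\E\,\omega^\zeta=\prod_{i\ge2}a_i$. We can write $Y_1=\E_QY_1+\re(b\,\omega^{\xi_1})$ for some complex number $b$, and $\E_Q[\omega^{\xi_1}\mid\Theta]=\overline\alpha\,\omega^\Theta$. So the last variance is $|\alpha|^2\Var_QY_1$. Moreover,
\[
\Var_QY_1=\frac2{27}+\frac29m_1^2,\qquad
|\alpha|\ge\prod_{i\ge2}\Big(1-\frac32\epsilon_i\Big)\ge1-U.
\]
Therefore,
\begin{equation}
\begin{aligned}
\lambda\,\E(s-z(\Theta))^2\le{}&\Lambda(2U-U^2)\Big(\frac2{27}+\frac29m_1^2\Big)\\
&+\Lambda\sum_{i\ge2}\Var Y_i.
\end{aligned}
\label{eq:gain}
\end{equation}

We turn to the loss. Since $|1-\alpha|\le\sqrt3\,P(\zeta\ne0)\le\sqrt3\,\epsilon$,
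\[
P(\Theta\ne0)-\epsilon_1=\frac23\re\big(a_1(1-\alpha)\big)\le\frac{2\bar a}{\sqrt3}\,\epsilon.
\]
By \eqref{eq:v}, this implies
\begin{equation}
\E v\ge\sum_i(1-\epsilon_i)m_i^2+\Big(1-\frac{2\bar a}{\sqrt3}\Big)\epsilon.
\label{eq:loss}
\end{equation}

We subtract \eqref{eq:loss} from \eqref{eq:gain} and eliminate the biases. The coefficient of $m_1^2$ in \eqref{eq:gain} is at most $\frac49\Lambda U\le U\le1-\epsilon_1$, so the terms containing $m_1$ have a nonpositive sum. For $i\ge2$, let $y_i=\E[Y_i\mid\xi_i\ne0]\in[-\frac13,\frac13]$, with $y_i=0$ if $\epsilon_i=0$. Then
\[
\Var Y_i=\epsilon_i(1-\epsilon_i)(m_i-y_i)^2+\epsilon_i\big(\tfrac19-y_i^2\big).
\]
For $0\le\kappa<1$, the maximum of $\kappa(m-y_i)^2-m^2$ over $m$ is $\kappa y_i^2/(1-\kappa)$. We use this with $\kappa=\Lambda\epsilon_i\le\Lambda\epsilon<0.51$ and obtain
\[
\begin{aligned}
&\Lambda\Var Y_i-(1-\epsilon_i)m_i^2\\
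&\quad\le\Lambda\epsilon_i\Big[\frac19+y_i^2\Big(\frac{1-\epsilon_i}{1-\Lambda\epsilon_i}-1\Big)\Big]
\le\frac{\Lambda\epsilon_i}9\cdot\frac{1-\epsilon}{1-\Lambda\epsilon}.
\end{aligned}
\]
Finally, $\frac2{27}(2U-U^2)=\epsilon(\frac29-\frac\epsilon6)$. Altogether,
\[
\lambda\,\E(s-z(\Theta))^2-\E v\le\epsilon\,(\Phi(\epsilon)-1),
\]
where
\[
\Phi(\epsilon)=\Lambda\Big[\frac29-\frac\epsilon6+\frac{1-\epsilon}{9(1-\Lambda\epsilon)}\Big]+\frac{2\bar a}{\sqrt3}.
\]
The function $\Phi$ is convex on $[0,\frac23\bar U]$. For the three rows of Table \ref{tab:constants}, its values at both endpoints are at most $0.951$, $0.875$ and $0.973$, respectively. Hence $\Phi(\epsilon)\le0.98$.
\end{proof}

Combining Lemmas \ref{lem:reduction} and \ref{lem:comparison} with the assumption $H(S)\ge C_n$ gives
\[
0\le H(S)-C_n\le-D(P_\Theta\|w)-\frac{0.01\,\epsilon}{n+1}.
\]
Thus $H(S)=C_n$, $\epsilon=0$, and $\xi_1=\Theta$ has the distribution $w$. When $\epsilon=0$ we have $s=z(\Theta)$ almost surely, so \eqref{eq:reduction} forces
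\[
\E v=w_0m_1^2+\sum_{i\ge2}m_i^2=0.
\]
All biases therefore vanish, and the inputs are those described in Theorem \ref{thm:main}. This proves the upper bound and the uniqueness statement.

\subsection{Achievability}

The inputs below are those of \cite{kov21}.
\begin{itemize}
\item Users $2,\dots,n$ send $0$ or $3$ with equal probabilities.
\item User $1$ sends $0,1,2,3$ with probabilities $\frac{w_0}2,w_1,w_2,\frac{w_0}2$.
\end{itemize}
Then $\Theta=\xi_1$ has the distribution $w$, and given $\Theta=c$ the variable $K$ is $\Bin(N_c,1/2)$. By \eqref{eq:chain}, $H(S)=C_n$. Theorem \ref{thm:main} follows.

\section{Conclusion}
\label{sec:conclusion}

We determined the largest entropy of a sum of independent quaternary random variables, and hence the sum capacity of the quaternary adder channel, for every number of users. This confirms Kova\v{c}evi\'c's conjecture for the smallest alphabet on which the residue classes cannot be treated separately. With three or more users, the maximum requires exactly one user to send interior symbols.

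Lemma \ref{lem:mixture} does not depend on the alphabet. The constants in the other lemmas do, and our estimates are not strong enough for $r\ge4$. Larger alphabets, and the continuous problem without symmetry, are not resolved here.

\appendices

\section{Proof of Lemma \ref{lem:mixture}}
\label{app:mixture}

For $u\in[-1,1]$, let $B_u\sim\Bin(N,\frac{1+u}2)$. Define
\[
\varphi(k)=-\ln\Big[\binom Nk2^{-N}\Big],\qquad F(u)=\E\varphi(B_u)-H_N,
\]
and
\[
\begin{aligned}
I(u)&=\tfrac{1+u}2\ln(1+u)+\tfrac{1-u}2\ln(1-u)\\
&=\sum_{l\ge1}\frac{u^{2l}}{2l(2l-1)}.
\end{aligned}
\]

\noindent\textbf{A binomial reference:}
Let $J$ be any random variable on $\{0,\dots,N\}$, and put $\bar u=2\,\E J/N-1$. Its entropy is at most its cross entropy with respect to the law of $B_{u_0}$. For $|u_0|<1$ this reads
\begin{equation}
H(J)\le\E\varphi(J)-N\big[I(u_0)+I'(u_0)(\bar u-u_0)\big].
\label{eq:cross}
\end{equation}
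Letting $u_0\to\bar u$ and using $I(u)\ge u^2/2$, we also get
\begin{equation}
H(J)\le\E\varphi(J)-\frac{(2\,\E J-N)^2}{2N}.
\label{eq:crossmean}
\end{equation}

\noindent\textbf{The loss due to unequal coins:}
For $1\le k\le N-1$, the second difference of $\varphi$ at $k$ is
\[
\ln\frac{k+1}k+\ln\frac{N-k+1}{N-k}\ge\frac1{k+\frac12}+\frac1{N-k+\frac12}\ge\frac4{N+1}.
\]
So $\varphi(k)-(2k-N)^2/(2(N+1))$ is convex on $\{0,\dots,N\}$. Hoeffding's theorem \cite[Theorem 3]{hoeffding} states that among sums of $N$ independent Bernoulli variables with a given mean, the binomial maximizes the expectation of every convex function.

Now let $J$ be as in the lemma, and put $u=s/N$. Given $u_1,\dots,u_N$, the second moment of $2J-N$ is $s^2+N-v$, while that of $2B_u-N$ is $s^2+N-Nu^2$. Applying Hoeffding's theorem conditionally and averaging gives
\begin{equation}
\E\varphi(J)\le H_N+\E\Big[F(u)+\frac{Nu^2-v}{2(N+1)}\Big].
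\label{eq:hoeffding}
\end{equation}

\noindent\textbf{Case (i):}
The function $F$ is an even polynomial with $F(0)=0$. Its $l$-th derivative at $0$ is a positive multiple of an average of $l$-th differences of $\varphi$. For even $l\ge2$ these differences are nonnegative, because $\varphi(k)=\ln k!+\ln(N-k)!+\text{const}$, the first difference of $\ln k!$ is $\ln(k+1)$, and the odd derivatives of the logarithm are positive. Hence $F$ has nonnegative coefficients, and
\[
F(u)\le F(1)u^2=(N\ln2-H_N)u^2.
\]
By \eqref{eq:crossmean} and \eqref{eq:hoeffding},
\[
H(J)\le H_N+A_N\,\E s^2-\frac{(\E s)^2}{2N}-\frac{\E v}{2(N+1)},
\]
where
\[
A_N=\frac{N\ln2-H_N}{N^2}+\frac1{2N(N+1)}.
\]
For $2\le N\le6$, Table \ref{tab:values} shows that $A_N\le A\le1/(2N)$, with $A$ as in case (i). Since $\Var s\le\E(s-z)^2$, inequality \eqref{eq:mixture} follows.

\begin{table}[t]
\centering
\caption{Values of $H_n$ and $C_n$, rounded to five decimals.}
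\label{tab:values}
\begin{tabular}{c|cc}
$n$ & $H_n$ & $C_n$\\ \hline
2 & 1.03972 & 1.92109\\
3 & 1.25548 & 2.21554\\
4 & 1.40753 & 2.40739\\
5 & 1.52367 & 2.54637\\
6 & 1.61736 & 2.65450\\
7 & 1.69588 & 2.74284\\
8 & 1.76350 & 2.81755
\end{tabular}
\end{table}

\noindent\textbf{Case (ii):}
Let $h(p)$ be the entropy of $\Bin(N,p)$, and let $q=1-p$. We first show that $h''\le-4$. With $B\sim\Bin(N-2,p)$ and $B'=N-2-B$, differentiation gives
\[
h''(p)=-\frac Np-\frac Nq+N(N-1)\,\E\Big[\ln\frac{B+2}{B+1}+\ln\frac{B'+2}{B'+1}\Big].
\]
The trapezoid rule gives $\ln\frac{k+2}{k+1}\le\frac1{k+1}-\frac1{2(k+1)(k+2)}$. Also,
\[
\begin{aligned}
\E\frac1{B+1}&=\frac{1-q^{N-1}}{(N-1)p},\\
\E\frac1{(B+1)(B+2)}&=\frac{1-q^N-Npq^{N-1}}{N(N-1)p^2}.
\end{aligned}
\]
It follows that $h''(p)\le-\chi(p)-\chi(q)$, where
\[
\chi(p)=\frac{1-(1-p)^N+Np(1-p)^{N-1}}{2p^2}.
\]
By symmetry we may assume $p\le\frac12$. Then $Nq\ge p$, so $\chi(q)\ge1/(2q^2)$. If $Np\ge q$, then also $\chi(p)\ge1/(2p^2)$, and $\chi(p)+\chi(q)\ge4$. Otherwise $p<1/(N+1)$. Using $1-q^N\ge Npq^{N-1}$, we then get
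\[
\chi(p)\ge\frac{Nq^{N-1}}p\ge N(N+1)\Big(\frac N{N+1}\Big)^{N-1}.
\]
The right side equals $4$ for $N=2$ and exceeds $12/e>4$ for $N\ge3$. So $h''\le-4$.

Since $h'(\frac12)=0$, we have $H(B_u)\le H_N-u^2/2$, and
\[
F(u)=NI(u)+H(B_u)-H_N\le NI(u)-\frac{u^2}2.
\]
We substitute this in \eqref{eq:hoeffding} and apply \eqref{eq:cross} with $u_0=z/N$:
\[
\begin{aligned}
H(J)\le{}&H_N-\frac{\E v}{2(N+1)}\\
&+N\,\E\big[I(u)-I(u_0)-I'(u_0)(u-u_0)\big].
\end{aligned}
\]
The function $I''(u)=1/(1-u^2)$ is convex. By Taylor's formula with integral remainder, the last bracket is at most
\[
(u-u_0)^2\big[\tfrac13I''(u_0)+\tfrac16I''(u)\big].
\]
With $|u_0|\le\rho_0$ and $|u|\le\rho$, this gives \eqref{eq:mixture}.

\section{Proof of Lemma \ref{lem:budget}}
\label{app:budget}

Put
\[
L=\frac32\sum_i\epsilon_i+\frac{27}{16}\sum_id_i^2,\qquad t=\prod_i|a_i|=|\E\,\omega^\Theta|.
\]
Since $\Var(\frac23X_i)=1-\frac89\epsilon_i-d_i^2$, we have
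\begin{equation}
\E\Var(K\mid\Theta)\le\Var(S/3)=\frac n4-\frac4{27}L.
\label{eq:var}
\end{equation}

\noindent\textbf{The entropy of the residue:}
For $-1\le x\le2$,
\[
(1+x)\ln(1+x)\ge x+\frac{x^2}2-\frac{x^3}6+\frac{x^4}{26}.
\]
Indeed, the fourth derivative of the left side is decreasing. So the remainder after the cubic term, divided by $x^4$, is decreasing, and at $x=2$ it equals $(3\ln3-\frac83)/16>\frac1{26}$. The three numbers $x_c=3P(\Theta=c)-1$ have the form $2t\cos(\phi+2\pi c/3)$. Their first four power averages are $0$, $2t^2$, $2t^3\cos3\phi$ and $6t^4$. Hence
\begin{equation}
\ln3-H(\Theta)\ge t^2\Big(1-\frac t3+\frac{3t^2}{13}\Big)\ge0.879\,t^2.
\label{eq:theta}
\end{equation}

\noindent\textbf{A Gaussian reference:}
Let $J$ be integer valued with mean $\mu$, and let $0<\theta\le\ln2$. By Poisson summation,
\[
\sum_{k\in\mathbb Z}e^{-\theta(k-\mu)^2}\le\sqrt{\frac\pi\theta}\Big(1+2\sum_{l\ge1}e^{-\pi^2l^2/\theta}\Big).
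\]
The last factor is at most $1+3e^{-\pi^2/\theta}\le1+10^{-5}\theta$. Taking the cross entropy with respect to the distribution proportional to $e^{-\theta(k-\mu)^2}$ gives
\begin{equation}
H(J)\le\frac12\ln\frac\pi\theta+10^{-5}\theta+\theta\Var J.
\label{eq:gauss}
\end{equation}

\noindent\textbf{Three or four users:}
Let $N=n-1$. Let $\theta=\ln2$ if $n=3$, and $\theta=\frac12\ln3$ if $n=4$. The function $\varphi$ of Appendix \ref{app:mixture} is then quadratic on $\{0,\dots,N\}$:
\[
\varphi(k)=b_1+\theta(k-N/2)^2,\qquad b_1=H_N-\theta N/4.
\]
Since $\theta\le2/N$, inequality \eqref{eq:crossmean} gives
\[
H(K\mid\Theta=c)\le b_1+\theta\Var(K\mid\Theta=c),\qquad c=1,2.
\]
By \eqref{eq:gauss}, the same holds for $c=0$ with $b_0=\frac12\ln(\pi/\theta)+10^{-5}\theta$ in place of $b_1$. To four decimals, $(b_0,b_1)$ is $(0.7556,0.6931)$ for $n=3$ and $(0.8719,0.8435)$ for $n=4$. Using $P(\Theta=0)\le(1+2t)/3$, \eqref{eq:var} and \eqref{eq:theta}, we obtain
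\[
\begin{aligned}
C_n\le H(S)\le{}&\ln3-0.879\,t^2+b_1+(b_0-b_1)\frac{1+2t}3\\
&+\theta\Big(\frac n4-\frac4{27}L\Big).
\end{aligned}
\]
Dividing by $4\theta/27$ gives
\[
\begin{aligned}
L+8.55\,t^2&\le1.139+0.406\,t&&(n=3),\\
L+10.8\,t^2&\le1.150+0.233\,t&&(n=4).
\end{aligned}
\]
Since $t\le0.1+2.5\,t^2$, both inequalities imply $L+7.5\,t^2\le1.18$.

\noindent\textbf{Five or more users:}
Put $\sigma^2=\frac n4-\frac16$, and apply \eqref{eq:gauss} in every class with $\theta=1/(2\sigma^2)$. Together with \eqref{eq:var}, \eqref{eq:theta} and $H(S)\ge C_n$, this gives
\begin{equation}
L+\frac{27}2(0.879)\,\sigma^2t^2\le\frac98+\frac{27}4\big(\Delta_n+10^{-5}\big),
\label{eq:large}
\end{equation}
where
\[
\Delta_n=2\sigma^2\Big[\ln3+\frac12\ln(2\pi e\sigma^2)-C_n\Big].
\]
The coefficient of $t^2$ exceeds $12.8$ for $n\ge5$, and $18.7$ for $n\ge7$. If $\Delta_n\le0.025$, then the right side of \eqref{eq:large} is below $1.3$, and the lemma follows. For $n=5,6,7,8$, Table \ref{tab:values} gives $\Delta_n<0.0244$, $0.0185$, $0.0143$, $0.0114$, respectively.

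For $n\ge9$ we need a lower bound on $H_N$. Let $Z$ be the average of $M\ge2$ independent fair signs. The mutual information between $Z$ and one of the signs can be computed in two ways, which gives
\[
H_M-H_{M-1}=\E I(Z).
\]
The series of $I$ has positive coefficients with sum $\ln2$, so
\[
I(u)\le\frac{u^2}2+\frac{u^4}{12}+\frac{u^6}{30}+0.077\,u^8.
\]
We have $\E Z^2=1/M$, $\E Z^4=(3M-2)/M^3$, $\E Z^6\le15/M^3$ and $\E Z^8\le105/M^4$. Also, $\frac12\ln\frac M{M-1}\ge\frac1{2M}+\frac1{4M^2}+\frac1{6M^3}$. Therefore,
\[
H_M-H_{M-1}-\frac12\ln\frac M{M-1}\le\frac1{6M^3}+\frac{8.1}{M^4}.
\]
We sum this over $M>N$. By Stirling's formula, $H_M-\frac12\ln(\pi eM/2)\to0$, and by convexity the sum of the right sides is at most the corresponding integral from $N+\frac12$. Thus $H_N\ge\frac12\ln(\pi eN/2)-G_N$, where
\[
G_N=\frac1{12(N+\frac12)^2}+\frac{2.7}{(N+\frac12)^3}.
\]
By convexity of the exponential, $C_n\ge\ln3+(H_n+2H_{n-1})/3$. By Taylor's formula,
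\[
\ln\Big(n-\frac23\Big)-\frac{\ln n+2\ln(n-1)}3\le\frac1{9(n-1)^2}.
\]
Since $4\sigma^2=n-\frac23$, we conclude that
\[
\Delta_n\le\Big(\frac n2-\frac13\Big)\Big[\frac1{18(n-1)^2}+\frac{G_n+2G_{n-1}}3\Big].
\]
The right side decreases in $n$, and it is less than $0.0248$ at $n=9$.

\section{Proof of Lemma \ref{lem:structure}}
\label{app:structure}

Put $\tau_i=\frac32\epsilon_i$ and $T=\sum_i\tau_i$, so that $|a_i|\ge\re a_i=1-\tau_i$.

Suppose that $\tau_1\le\frac12$. Then $1-\tau_i\ge4^{-\tau_i}$ for every $i$, and the left side of \eqref{eq:budget} is at least
\[
T+7.5\cdot16^{-T}\ge\frac{1+\ln(7.5\ln16)}{\ln16}>1.45.
\]
This is impossible, so $\tau_1>\frac12$. As $T\le1.3$, we get $U<0.8$, and hence $\prod_{i\ge2}|a_i|\ge1-U$. Write $x=1-\tau_1$ and $b=\min\{|a_1|,\frac12\}$, so that $x\le b$. Then \eqref{eq:budget} implies
\begin{equation}
U-x+\beta b^2(1-U)^2+\frac{27}{16}\sum_id_i^2\le\gamma.
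\label{eq:star}
\end{equation}

We first bound $b$. Minimizing $U+\beta b^2(1-U)^2$ over $U\ge0$ shows that $f(b)\le\gamma$, where
\[
f(b)=\begin{cases}
\beta b^2-b,&\beta b^2\le\frac12,\\[2pt]
1-\dfrac1{4\beta b^2}-b,&\beta b^2\ge\frac12.
\end{cases}
\]
On $[\bar a,\frac12]$ the first piece is increasing and the second is concave, so the minimum of $f$ is at an endpoint. We have $f(\frac12)=\frac12-\frac1\beta>0.36$. For the three rows of Table \ref{tab:constants}, $f(\bar a)$ exceeds $0.19$, $0.31$ and $0.31$, respectively. All these values are greater than $\gamma$. Hence $b<\bar a$, and so $|a_1|=b<\bar a$.

It now follows from \eqref{eq:star} that $U\le\gamma+\bar a\le\frac12$. Using $x\le b$ and minimizing over $b$ in \eqref{eq:star}, we get
\[
g(U)+\frac{27}{16}\sum_id_i^2\le\gamma,\qquad g(U)=U-\frac1{4\beta(1-U)^2}.
\]
The function $g$ is increasing on $[0,\frac12]$, because $\beta>4$. For the three rows, $g(\bar U)$ exceeds $0.182$, $0.303$ and $0.309$, respectively. Thus $U<\bar U$. For $n\ge7$, the bound $g(U)\ge g(0)$ gives
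\[
\sum_id_i^2\le\frac{16}{27}\Big(0.3+\frac1{4(18.7)}\Big)<0.186.
\]
Finally, \eqref{eq:star} gives $x\ge U-0.3$. Since $U\le0.4$,
\[
1-\epsilon_1=\frac{1+2x}3\ge\frac{0.4+2U}3\ge U.
\]

\end{document}
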